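\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wg}{\widetilde{\mathfrak g}}
\newcommand{\wN}{\widetilde{\mathcal N}}
\newcommand{\sD}{\mathsf D}
\newcommand{\bD}{\mathbb D}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
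\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Linear Koszul duality and affine flag varieties]{Linear Koszul duality and Koszul duality for affine flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirkovi\'c and Riche showed that linear Koszul duality on the Steinberg variety induces the Iwahori--Matsumoto involution in $\mathsf K$-theory. We prove the strengthening conjectured by Bezrukavnikov: the functor itself is the Koszul duality of Bezrukavnikov and Yun, composed with Verdier duality. We also prove this in odd very good characteristic, and we give equivariant and parabolic versions.
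\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two categorifications of one involution}

Let $G$ be a simply connected almost simple group, with Springer resolution $\wN$ and Grothendieck resolution $\wg$. In \cite[Theorem 5.4]{MR}, Mirkovi\'c and Riche compute the effect on Grothendieck groups of the linear Koszul duality $\mathfrak K_{\mathrm{IM}}$ between the derived schemes $\wN\times_\fg\wN$ and $\wg\times_\fg\wg$. Up to the substitution $v\mapsto-v$, it is the Iwahori--Matsumoto involution of the affine Hecke algebra. A variant of their functor is a contravariant self-equivalence $\bK'$ of
\[
\cD'=\cD^b\Coh^{G\times\Gm}(\wg\times_\fg\wN).
\]

The same algebra is the Grothendieck group of the mixed derived category $\sD$ of Iwahori-constructible sheaves on the affine flag variety $\Fl$ of the dual group. This category carries Verdier duality $\bD$ and the Koszul duality $\kappa$ of Bezrukavnikov--Yun \cite{BY}, which exchanges simple and tilting perverse sheaves.

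\subsection{Bezrukavnikov's conjecture}

Bezrukavnikov \cite{Be} constructed an equivalence between the ungraded versions of $\sD$ and $\cD'$. He conjectured that a mixed version $\Phi:\sD\to\cD'$ of it satisfies
\[
\bK'\circ\Phi\ \cong\ \Phi\circ\kappa\circ\bD;\leqno(\star)
\]
see \cite[\S11.4]{Be} and \cite[Remark 5.5]{MR}. We show that there is exactly one mixed version, and that it satisfies $(\star)$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:mixed}). Theorem~\ref{thm:main} also holds in odd very good characteristic, where $\kappa$ is the modular duality of \cite{AMRW}.

We give two further forms of $(\star)$. Theorem~\ref{thm:equiv} identifies $\mathfrak K_{\mathrm{IM}}$ itself with the equivariant--monodromic duality. Theorem~\ref{thm:parabolic} proves the conjecture for an arbitrary pair of parabolic subgroups, in characteristic $0$ or larger than the Coxeter number.

\subsection{The role of rigidity}

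We never compare the definitions of $\bK'$ and $\kappa$. Instead we prove that an autoequivalence of $\sD$ which commutes with the Tate twist and fixes the standard and costandard objects is isomorphic to the identity. The point is that global cohomology is a \emph{tilting} module over the Ext-algebra of parity sheaves, so the autoequivalence preserves it. The autoequivalence therefore acts on the cohomology ring of $\Fl$, and Chevalley's formula forces this action to be a rescaling. Once $\Phi$ is constructed, $(\star)$ reduces to a computation with the affine braid group.

\subsection{Earlier work}

The theorem of \cite{MR} was related to the Fourier transform in homology in \cite{MR3}. In \cite[\S8]{BBMY}, linear Koszul duality is combined with Bezrukavnikov's equivalences and used as a Koszul duality for $\Fl$. Graded versions of the constructible categories are studied in \cite{HL,R3}, and the ungraded parabolic equivalences in \cite{CD}. We know of no earlier proof of $(\star)$.

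The closest precedent for our rigidity statement is \cite[Theorem 1.4.1]{BFT}, which characterizes the Bezrukavnikov--Yun functor for finite flag varieties under a linearity hypothesis. The description of coherent sheaves by Soergel bimodules in Section~\ref{sec:tilting} is only a tool here. Its strategy comes from \cite{Do,BR2,BR3,Lo}, and we give a proof in the form that we need.

\subsection{Organization of the paper}

Section~\ref{sec:rigid} contains the rigidity results. Section~\ref{sec:braid} computes linear Koszul duality on braid kernels, and Section~\ref{sec:tilting} relates these kernels to parity complexes. The conjecture is proved in Section~\ref{sec:main}, and its parabolic form in Section~\ref{sec:parabolic}.

\subsection{Notation}\label{ss:notation}

We work over an algebraically closed field $k$. Functors on sheaves and fiber products are derived. Triangulated categories carry their natural dg enhancements, and functors between them are assumed to lift to these enhancements (but see Remark~\ref{rk:orlov}).

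We often use the following standard \emph{extension principle}. Let $\cA$ be an additive category, and let $\cA'$ be a full additive subcategory of a triangulated category $\cC$, with no negative Exts between its objects. Then additive functors $\cA\to\cA'$, and morphisms between them, extend uniquely to $K^b(\cA)\to\cC$. If positive Exts also vanish, a fully faithful functor has a fully faithful extension.

\section{Autoequivalences of Categories of Parity Complexes}\label{sec:rigid}

\subsection{Reminder on mixed derived categories}\label{ss:mixed}

In this section $k$ has any characteristic. Consider the flag variety of a Kac--Moody group, with Bruhat cells $j_w:X_w\hookrightarrow\overline{X_w}$. Join two simple reflections if at least one of their two Cartan integers is nonzero in $k$. We assume that
\begin{equation}\label{eq:connected}
\text{the resulting graph is connected.}
\end{equation}

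Let $\Par$ be the category of Bruhat-constructible parity complexes \cite{JMW}, with shift $\{1\}$ and indecomposable objects $\cE_w\{n\}$. In characteristic $0$, $\cE_w$ is the intersection cohomology complex. Let $\Par_I$ be the Borel-equivariant version, and let $R$ be the equivariant cohomology of a point. Graded Hom spaces in $\Par_I$ are free over $R$, and their reductions modulo $R_+$ are those of $\Par$.

Following \cite{AR2}, put $\sD=K^b(\Par)$ and $\sD_I=K^b(\Par_I)$. We set $\tw1=\{1\}[-1]$, which is inverse to the convention of \cite{AR2}. Both categories contain standard and costandard objects $\Delta_w$ and $\nabla_w$, exchanged by $\bD$. The space $\bigoplus_n\Hom(\Delta_v,\nabla_w\{n\}[i])$ is zero unless $v=w$ and $i=0$. In that case it is $k$ in $\sD$, and $R$ in $\sD_I$. Each parity complex is an iterated extension of objects $\Delta_v\{n\}$, and also of objects $\nabla_v\{n\}$.

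\subsection{Global cohomology as a tilting module}

Let $X$ be a nonempty closed finite union of cells. Put
\[
\cE=\bigoplus_{X_w\subset X}\cE_w,\qquad A=\Hom^\bullet(\cE,\cE),\qquad V=H^\bullet(X,\cE),\qquad H=H^\bullet(X;k),
\]
and let $e_w\in A$ be the projection onto $\cE_w$. By \cite[\S4]{ARd}, which extends a theorem of Soergel and Ginzburg \cite{Gi} to parity complexes,
\begin{equation}\label{eq:ginzburg}
A\xrightarrow{\ \sim\ }\End_H(V).
\end{equation}

\begin{lem}\label{lem:V}
The algebra $A$ is quasi-hereditary for the opposite Bruhat order, $V$ is a tilting $A$-module, and $H\xrightarrow{\sim}\End_A(V)$.
\end{lem}

\begin{proof}
The first assertion is well known; we recall the argument in order to identify the standard modules. Put $M_w=H^\bullet(X_w,j_w^!\cE)$ and $N_w=H^\bullet(X_w,j_w^*\cE)$. Then $e_uM_w=0$ unless $u\geq w$, and $\dim e_wM_w=1$. The same holds for $N_w$.

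Filter $X$ by closed unions of cells. By parity, the resulting long exact sequences are short exact \cite[Proposition 2.6]{JMW}. So $Ae_v=\Hom^\bullet(\cE_v,\cE)$ is filtered by the modules $\Hom^\bullet(j_w^*\cE_v,j_w^!\cE)$. The top quotient is $M_v$, and the other terms are sums of modules $M_w$ with $w<v$. Hence $A$ is quasi-hereditary with standard modules $M_w$. The same argument for $e_vA$ shows that the $N_w$ are the costandard modules.

In the same way $V$ has a filtration in which each $M_w$ occurs once. It has another in which each $H_c^\bullet(X_w,j_w^*\cE)$, a shift of $N_w$, occurs once. So $V$ is tilting, and $\dim\End_A(V)$ is the number of cells, which is $\dim H$.

It remains to see that $H$ acts faithfully. A nonzero homogeneous class pairs nontrivially with some $[\overline{X_w}]$. It therefore acts nontrivially on the cohomology of a Bott--Samelson resolution of $\overline{X_w}$, which is a sum of shifts of the $H$-modules $e_vV$.
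\end{proof}

\subsection{Rigidity}

\begin{prop}\label{prop:rigid}
Let $F$ be an autoequivalence of $\Par$ which commutes with $\{1\}$ and satisfies $F(\cE_w)\cong\cE_w$ for all $w$. Then $F\cong\Id$.
\end{prop}

\begin{proof}
Fix isomorphisms $F(\cE_w)\cong\cE_w$, and take $X$ containing all cells of dimension at most $2$. Then $F$ defines a graded automorphism $\phi$ of $A$ fixing each $e_w$.

The twist of $V$ by $\phi$ is a tilting module with the same standard multiplicities as $V$. By Ringel's classification \cite{Rin} it is isomorphic to $V$. Since $\End_A(V)=H$ is local, the isomorphism can be chosen homogeneous, and then it has degree $0$. We obtain a graded linear automorphism $\eta$ of $V$ with
\[
\eta a\eta^{-1}=\phi(a)\qquad(a\in A).
\]
As $H^0=k$, there is a unique such $\eta$ which is the identity on the line $e_1V$.

Conjugation by $\eta$ preserves $\End_A(V)$, so it induces a graded ring automorphism $\sigma$ of $H$. Since $\eta$ commutes with the $e_v$, this automorphism preserves the annihilator of $\bigoplus_{v\leq w}e_vV$. By Lemma~\ref{lem:V} for $\overline{X_w}$, that annihilator is the kernel of $H\to H^\bullet(\overline{X_w})$. In degree $2\ell(w)$ this kernel is spanned by the Schubert classes $\xi^u$ of that degree with $u\neq w$. Intersecting these hyperplanes, we find that $\sigma(\xi^w)=c_w\xi^w$ for some $c_w\in k^\times$.

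Now we apply Chevalley's formula. If $ws>w$, then $\xi^{ws}$ has coefficient $1$ in $\xi^s\xi^w$, so $c_{ws}=c_wc_s$. If $s\neq t$, then $\xi^{ts}$ has coefficient $-\tw{\alpha_s,\alpha_t^\vee}$ in $(\xi^s)^2$. When this coefficient is nonzero in $k$ we get $c_s^2=c_tc_s$. By \eqref{eq:connected}, there is thus $\gamma\in k^\times$ with $c_w=\gamma^{2\ell(w)}$ for all $w$.

Let $\Gamma$ act on $V^n$ by $\gamma^n$. Then $u=\Gamma^{-1}\eta$ commutes with $H$ and with the $e_w$. By \eqref{eq:ginzburg} it is a sum of automorphisms $u_w$ of the $\cE_w$, and
\begin{equation}\label{eq:inner}
\phi(a)=\gamma^{\deg a}\,uau^{-1}.
\end{equation}
By uniqueness, the maps $\eta$ are compatible as $X$ grows. So we can use one $\gamma$ for all $X$, and then $u_w$ does not depend on $X$. The automorphisms $\gamma^nu_w\{n\}$ of $\cE_w\{n\}$ define an isomorphism $\Id\cong F$.
\end{proof}

Call an autoequivalence $F$ of $\Par_I$ \emph{semilinear} if there is a graded automorphism $g$ of $R$ such that $F(rf)=g(r)F(f)$ for all $r\in R$ and all morphisms $f$.

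\begin{prop}\label{prop:rigid-eq}
Assume that the simple roots span $R^2$. Then Proposition~\ref{prop:rigid} also holds for semilinear autoequivalences of $\Par_I$.
\end{prop}

\begin{proof}
Let $A_R,V_R,H_R$ be the equivariant analogues of $A,V,H$. They are free over $R$, with reductions $A,V,H$. Automorphisms of $\cE_w$ lift to $\Par_I$. So by \eqref{eq:inner} we may assume that the automorphism $\phi$ of $A_R$ reduces to the identity.

Let $V'$ be $V_R$ or its twist by $\phi$. Apply $\Hom_{A_R}(-,V')$ to a resolution of $V_R$ by finitely generated graded projective modules. This gives a complex of finitely generated graded free $R$-modules, whose reduction computes $\Ext_A^\bullet(V,V)$. The higher Exts vanish because $V$ is tilting. Hence $\Hom_{A_R}(V_R,V')$ is free over $R$ with reduction $H$. It follows that $\End_{A_R}(V_R)=H_R$, and that $\mathrm{id}_V$ has a unique graded lift $\eta$ with $\eta a\eta^{-1}=\phi(a)$.

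As before, $\eta$ induces an automorphism $\sigma$ of $H_R$ preserving the kernel of restriction to each Schubert variety. The class $\xi^w$ spans the classes of degree $2\ell(w)$ which vanish on all $\overline{X_v}$ with $v\not\geq w$. Since $\sigma$ reduces to the identity, it fixes $\xi^w$. It also preserves $R$, and the relation $(\xi^s)^2=\pm\alpha_s\xi^s$ on $\overline{X_s}$ shows that it fixes $\alpha_s$. So $\sigma$ is trivial, and $\eta\in\End_{H_R}(V_R)$.

Finally, $A_R\to\End_{H_R}(V_R)$ is bijective. It is injective by \eqref{eq:ginzburg}. Filtering by powers of $R_+$ bounds the graded dimension of its target by that of $R\otimes\End_H(V)$, which is that of $A_R$. So $\eta\in A_R$, and we conclude as before.
\end{proof}

An equivalence between categories equipped with a twist $\tw1$ and objects $\Delta_w,\nabla_w$ will be called \emph{normalized} if it commutes with $\tw1$ and sends each $\Delta_w$ to $\Delta_w$ and each $\nabla_w$ to $\nabla_w$, up to isomorphism.

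\begin{cor}\label{cor:rigid}
Every normalized autoequivalence $F$ of $\sD$ is isomorphic to the identity. Under the assumption of Proposition~\ref{prop:rigid-eq}, so is every normalized semilinear autoequivalence of $\sD_I$.
\end{cor}

\begin{proof}
The object $M=F(\cE_w)$ is an iterated extension of objects $\Delta_v\{n\}$, and also of objects $\nabla_v\{n\}$. So $\Hom(\cE',M[i])=\Hom(M,\cE'[i])=0$ for every parity complex $\cE'$ and every $i\neq0$. Represent $M$ by a minimal complex. The inclusion of its last term and the projection onto its first term are not null-homotopic, so $M$ is concentrated in degree $0$. It is indecomposable and has the same Homs to the $\nabla_v\{n\}$ as $\cE_w$, so $M\cong\cE_w$. Now apply the two propositions and the extension principle.
\end{proof}

\begin{remark}\label{rk:orlov}
In characteristic $0$ the categories $\Par$ and $\Par_I$ are Orlov categories. By \cite[\S4]{AR1}, the corollary then holds for triangulated functors with no enhancement.
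\end{remark}

\section{Linear Koszul Duality and the Affine Braid Group}\label{sec:braid}

\subsection{Steinberg varieties}

From now on $G$ is simply connected and almost simple over $k$, and $\operatorname{char}k$ is $0$ or an odd very good prime. We identify $\fg$ with $\fg^*$ by an invariant form. Fix a maximal torus and a Borel subgroup $T\subset B$, with Weyl group $W$, weight lattice $\mathbb X$ and flag variety $\cB$. The positive roots are the weights of $\fg/\fb$. Put $N=\dim\cB$ and $\cZ=\wg\times_\fg\wg$.

Let $\cD_\fg$, $\cD'$ and $\cD_\cN$ be the bounded derived categories of $G\times\Gm$-equivariant coherent sheaves on $\cZ$, $\wg\times_\fg\wN$ and $\wN\times_\fg\wN$. Linear functions on $\fg$ have internal degree $2$, and $(M\tw1)_n=M_{n-1}$. Convolution is $M*M'=p_{13*}(p_{12}^*M\otimes p_{23}^*M')$; this is $M'\star M$ in the notation of \cite{MR}. Its unit $\one$ is the structure sheaf of the diagonal. The inclusion $\wN\subset\wg$ gives functors
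\[
\cD_\cN\xrightarrow{\ i_*\ }\cD'\xleftarrow{\ j^*\ }\cD_\fg.
\]
If $\Lambda\in\cD'$ is the structure sheaf of its graph, then $i_*M=\Lambda*M$ and $j^*M=M*\Lambda$.

We recall the geometry attached to a simple reflection $s=s_\alpha\in W$; see \cite[\S1]{BR1}. Let $P_s$ be the corresponding minimal parabolic subgroup, and put $\wg_s=G\times^{P_s}\mathfrak p_s$ and $\cZ_s=\wg\times_{\wg_s}\wg$. Then $\cZ_s$ is a divisor in $\wg\times_{G/P_s}\cB$, with local equation $z(a+yz)$. Here $z=0$ is the diagonal, and $a,y$ are the Cartan and nilpotent coordinates attached to $\alpha$. Let $Z_s$ be the other component. The ideals of the diagonal and of $Z_s$ are $\cO(-\rho,\rho-\alpha)$ and $\cO(\rho,-\rho)\tw2$. So the objects
\[
\cT_s=\cO_{\cZ_s}\tw{-1},\qquad\nabla_s=\cO_{Z_s}\tw{-1},\qquad\Delta_s=\cO_{Z_s}(-\rho,\rho-\alpha)\tw{-1}
\]
fit into distinguished triangles
\begin{equation}\label{eq:triangles}
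\one\tw1\to\cT_s\to\nabla_s,\qquad\Delta_s\to\cT_s\to\one\tw{-1}.
\end{equation}

The fiber $Z'_s$ of $Z_s$ over $0\in\ft$ has local equation $yz=0$, and $j^*\cO_{Z_s}=i_*\cO_{Z'_s}$. Its components are the diagonal and the variety $Y_\alpha$ of \cite[\S5.2]{MR}. This gives a nonsplit triangle in $\cD_\cN$:
\begin{equation}\label{eq:Ntriangle}
\cO_{Y_\alpha}(-\rho,\rho-\alpha)\to\cO_{Z'_s}\to\one.
\end{equation}

\subsection{Reminder on linear Koszul duality}

We use the functors $\mathfrak K'_{\mathrm{IM}}$ and $\mathfrak K''_{\mathrm{IM}}$ of \cite[Remark 5.5]{MR}, formed with the symmetric dualizing complex $\cO(-\rho,-\rho)[N]$ on $\cB\times\cB$. Thus $\mathfrak K'_{\mathrm{IM}}$ is $\mathfrak K_{\mathrm{IM}}$ followed by the twist by $\cO(\rho,-\rho)$. Precomposing with the exchange of the two factors gives equivalences
\[
\bK:\cD_\cN\to\cD_\fg^{\mathrm{op}},\qquad\bK':\cD'\to(\cD')^{\mathrm{op}}.
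\]
By \cite[Theorem 3.1]{MR}, both transform $\tw1[1]$ into $\tw1$. By Propositions 3.5, 4.3, 5.6 and Corollary 4.6 of \cite{MR},
\begin{gather}
\bK'\circ i_*\cong j^*\circ\bK,\qquad\bK(M*M')\cong\bK(M')*\bK(M),\label{eq:K1}\\
\bK(\one(x))\cong\one(-x),\qquad\bK\bigl(\cO_{Y_\alpha}(-\rho,\rho-\alpha)\bigr)\cong\cO_{\cZ_s}[1].\label{eq:K2}
\end{gather}
The isomorphisms \eqref{eq:K1} are functorial.

These results are stated over $\mathbb C$, but they hold over our field $k$. Characteristic $0$ enters their proofs only through the exactness of $G$-invariants, in \cite[Lemmas 2.1 and 2.5]{MR}. Those lemmas are used to make equivariant certain isomorphisms of \cite{MR2,BR1} which are valid over $k$: biduality, base change, and the commutation of duality with inverse images and proper direct images. Each of these is a canonical morphism built from evaluation, adjunction and the trace map. Such morphisms exist equivariantly in any characteristic (see \cite{Ha} for the trace), and their invertibility can be checked after forgetting the group action.

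\subsection{Images of the braid kernels}

Let $W_{\mathrm{ext}}=W\ltimes\mathbb X=W_{\mathrm{aff}}\rtimes\Omega$, where $\Omega$ consists of the elements of length $0$. Its braid group $\mathbb B$ has generators $T_w$, with $T_vT_w=T_{vw}$ when lengths add. It is also generated by the $T_s$ for $s\in W$ and the elements $\theta_x$ for $x\in\mathbb X$, where $\theta_x=T_{t_x}$ if $x$ is dominant. Our arguments apply to either of the two usual choices of fundamental alcove.

By \cite[\S\S1.5--1.6]{BR1}, the assignments
\[
T_s\mapsto\nabla_s,\qquad T_s^{-1}\mapsto\Delta_s,\qquad\theta_x\mapsto\one(x)
\]
satisfy the relations of $\mathbb B$ as kernels on $\wg\times\wg$. An object of $\cD_\fg$ whose direct image to $\wg\times\wg$ is the sheaf $\one$ is itself isomorphic to $\one$. So the relations hold in $\cD_\fg$, and we obtain invertible objects $\cI(b)$ with $\cI(b)*\cI(b')\cong\cI(bb')$. Put
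\[
\cI'(b)=j^*\cI(b),\qquad\cI^\cN(b)=\bK^{-1}\bigl(\cI(b^{-1})\bigr).
\]
By \eqref{eq:K1}, $\cI^\cN$ is also multiplicative. In each of the three categories, let $\nabla_w$ and $\Delta_w$ be the objects attached to $T_w$ and to $T_{w^{-1}}^{-1}$.

\begin{prop}\label{prop:braid}
We have $\cI^\cN(\theta_x)\cong\one(x)$, and $\cI^\cN(T_s)\cong\cO_{Z'_s}\tw{-1}$ for $s\in W$. Moreover, both $\bK$ and $\bK'$ send $\Delta_w$ to $\nabla_{w^{-1}}$ and $\nabla_w$ to $\Delta_{w^{-1}}$, for all $w\in W_{\mathrm{ext}}$.
\end{prop}

\begin{proof}
The first formula is in \eqref{eq:K2}. The functor $\bK$ sends the connecting morphism of \eqref{eq:Ntriangle} to a nonzero morphism $\cO_{\cZ_s}\to\one$. Every such morphism is a multiple of the restriction map. By \eqref{eq:triangles} we get $\bK(\cO_{Z'_s})\cong\Delta_s\tw1[1]$. Hence $\bK(\cO_{Z'_s}\tw{-1})\cong\Delta_s$, which is the second formula.

The elements $b$ with $\cI(b)*\Lambda\cong\Lambda*\cI^\cN(b)$ form a subgroup of $\mathbb B$, and by the two formulas it contains the generators. So $\cI'(b)\cong i_*\cI^\cN(b)$ for all $b$, and \eqref{eq:K1} gives $\bK'(\cI'(b))\cong\cI'(b^{-1})$. The corresponding formula for $\bK$ holds by definition.
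\end{proof}

\section{Tilting Objects on Steinberg Varieties}\label{sec:tilting}

In this section $\Hom^\bullet$ is the sum of the Hom spaces over all shifts and twists. Put $R=\cO(\ft)$. The two maps $\cZ\to\ft$ give a left and a right action of $R$ on $\Hom^\bullet$ in $\cD_\fg$.

\subsection{A weight estimate}

Let $F$ be a $T$-equivariant coherent complex on $\cB$, and let $v\in W$. Define $h_v(F)$ as the minimum of $\hgt(\mu+v\rho+\rho)$ over the weights $\mu$ of the derived fiber of $F$ at $vB$. Here $\hgt=\tw{-,\rho^\vee}$ and $\min\emptyset=+\infty$. Call $F$ \emph{$w$-good} if $h_w(F)\geq0$ and $h_v(F)>0$ for all $v\neq w$. This condition is stable under shifts and extensions. It resembles the degree axiom for stable envelopes \cite{Ok}.

\begin{lem}\label{lem:weights}
Let $w\in W$, and view $\nabla_w\in\cD_\fg$ as a complex on $\wg\times\cB\supset\cZ$. Its derived restriction to $\{(0,B)\}\times\cB$ is $w$-good.
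\end{lem}

\begin{proof}
We ignore the internal grading. Let $\zeta:\cB\to\wg$ be the zero section, and let $\delta$ be the skyscraper sheaf at $B\in\cB$. The restriction in question is the direct image to $\cB$ of $\zeta_*\delta*\nabla_w$. The derived fiber of $\delta$ is $\bigwedge(\fg/\fb)^*$, so $\delta$ is $1$-good. By induction it suffices to prove the following: if $F$ is $w$-good and $ws>w$, then $\zeta_*F*\nabla_s$ is an extension of objects $\zeta_*F'$ with $F'$ being $ws$-good.

Let $D=\pi^*\pi_*$ for $\pi:\cB\to G/P_s$. The equation of $Z_s$ vanishes on the zero section. So $\zeta_*F*\nabla_s$ is an extension of $\zeta_*F_1$ by $\zeta_*F_2[1]$, where
\[
F_1=DF,\qquad F_2=D(F(\rho))(-\rho).
\]

Let $v<vs$, and let $C\cong\mathbb P^1$ be the fiber of $\pi$ through $vB$ and $vsB$. Its tangent weight at $vB$ is $v\alpha$, of height $d>0$. Suppose that the fibers of a complex at these two points have weights of heights at least $m$ and $m'$. Then its local cohomology on $C$ at $vB$ has heights at least $m+d$, and its sections on $C\smallsetminus\{vB\}$ have heights at least $m'$. This is seen from minimal free resolutions on the two affine charts. So its cohomology on $C$ has heights at least $\min(m+d,m')$.

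Apply this to $F$ and to $F(\rho)$, using $vs\rho=v\rho-v\alpha$. With $p=h_v(F)$ and $q=h_{vs}(F)$, we find
\begin{align*}
h_v(F_1)&\geq\min(p,q)+d,&h_{vs}(F_1)&\geq\min(p,q),\\
h_v(F_2)&\geq\min(p+d,q),&h_{vs}(F_2)&\geq\min(p+d,q).
\end{align*}
We always have $q>0$ and $p\geq0$, and $p>0$ unless $v=w$. So $F_1$ and $F_2$ are $ws$-good.
\end{proof}

\begin{lem}\label{lem:unit}
In $\cD_\fg$ we have $\Hom^\bullet(\one,\one)=R$, in cohomological degree $0$. For $u\in W_{\mathrm{ext}}\smallsetminus\{1\}$ we have $\Hom^\bullet(\one,\nabla_u)=0$.
\end{lem}

\begin{proof}
Fixing the first flag, we may work $B$-equivariantly on the complete intersection $\cZ_1=\{(\xi,\fb')\in\fb\times\cB\mid\xi\in\fb'\}$. Then $\Hom^\bullet(\one,M)$ is the $B$-cohomology of $R\Hom_{\cZ_1}(\one,M)$.

On the big cell centered at $B$, both $\cZ_1$ and the diagonal $\fb\times\{B\}$ are cut out by regular sequences whose weights are the negative roots. By Tate's resolution \cite[Theorem 4]{Ta}, every weight of $\Ext^\bullet_{\cZ_1}(\one,M)$ is therefore a weight of
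\[
\mathrm S(\fg/\fb)\otimes\Ext^\bullet_{\fb\times\cB}(\one,M).
\]
The second factor is the cohomology of the derived restriction of $M$ to $\fb\times\{B\}$, twisted by $2\rho$. The weights of $\cO(\fb)$ are sums of positive roots. So every weight of $\Ext^\bullet_{\cZ_1}(\one,M)$ has height at least $\hgt(\mu+2\rho)$, for some weight $\mu$ of the derived fiber of $M$ at $(0,B)\in\fb\times\cB$.

Recall that $H^\bullet(B,k)=k$, and that $H^\bullet(B,k_\mu)=0$ if $\hgt\mu>0$ \cite[II.4.10]{Ja}. For $M=\one$, Tate's resolution gives the complex $\mathrm S(\fg/\fb)\otimes\bigwedge(\fg/\fb)\otimes\cO(\fb)$. Its part of height $0$ is $R$, which proves the first claim. Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:vanish}
\Hom^\bullet(\one,\nabla_w*\one(x))=0
\end{equation}
for $w\in W$ and $x$ dominant with $(w,x)\neq(1,0)$. This settles the case $u\in W$.

Otherwise $u\in Wt_xW$ with $x$ dominant and nonzero. Then $T_u=b\theta_xb'$ with $b,b'$ in the finite braid group. Conjugating by $\cI(b')$, we get $\Hom^\bullet(\one,\nabla_u)\cong\Hom^\bullet(\one,\cI(b'b)*\one(x))$. By \eqref{eq:triangles}, $\cI(b'b)$ lies in the triangulated subcategory generated by the $\nabla_w\tw n$ with $w\in W$. So \eqref{eq:vanish} applies again.
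\end{proof}

\subsection{Standard and costandard objects}

Let $s_0$ be the affine simple reflection. There are $b\in\mathbb B$ and a simple reflection $s\in W$ with $T_{s_0}=bT_sb^{-1}$ \cite[Lemma 6.1.2]{R1}. Put $\cT_{s_0}=\cI(b)*\cT_s*\cI(b^{-1})$. Then \eqref{eq:triangles} holds for every simple reflection of $W_{\mathrm{aff}}$.

\begin{prop}\label{prop:orth}
In $\cD_\fg$, the space $\Hom^\bullet(\Delta_v,\nabla_w)$ is zero if $v\neq w$. If $v=w$, it is free of rank one for each action of $R$, on a generator of bidegree $(0,0)$. The objects $\nabla_w\tw n$ generate $\cD_\fg$ as a thick subcategory, and likewise $\cD'$.
\end{prop}

\begin{proof}
We use induction on $\ell(v)$. The case $v\in\Omega$ follows from Lemma~\ref{lem:unit}. If $v=v's>v'$, then
\[
\Hom^\bullet(\Delta_v,\nabla_w)\cong\Hom^\bullet(\Delta_{v'},\nabla_w*\nabla_s)\cong\Hom^\bullet(\Delta_{v'},\nabla_{ws}).
\]
The second isomorphism is clear if $ws>w$. If $ws<w$, then $w\neq v'$, so $\Hom^\bullet(\Delta_{v'},\nabla_w)=0$. By \eqref{eq:triangles} we may then replace $\nabla_s$ by $\Delta_s$, and $\nabla_w*\Delta_s\cong\nabla_{ws}$. These isomorphisms respect the left action of $R$. On any $\cI(b)$ the two actions differ by an element of $W$, as one checks on generators. This proves the statement on Homs.

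By \eqref{eq:triangles}, the triangulated subcategory generated by the $\nabla_w\tw n$ contains every $\cI(b)$. For $w\in W$, let $O_w\subset\cB\times\cB$ be the corresponding orbit, and let $Z_w^\circ$ be its reduced preimage in $\cZ$. This is a vector bundle over $O_w$. The object $\cI(T_w\theta_x)$ is supported over $\overline{O_w}$. Away from the boundary of $O_w$ it is $\cO_{Z_w^\circ}(0,x)\tw{-\ell(w)}$, because the intersection defining the convolution along a reduced word is transverse there. The stabilizers on $O_w$ are connected and solvable, so these line bundles and their twists generate $\cD^b\Coh^{G\times\Gm}(Z_w^\circ)$. D\'evissage on the support gives generation for $\cD_\fg$. The same argument works for $\cD'$, since $Z_w^\circ\to\ft$ is linear and surjective on each fiber.
\end{proof}

\subsection{Comparison with parity complexes}

Let $\Fl$ be the affine flag variety of the dual group of $G$, with Iwahori subgroup $I$ and cells indexed by $W_{\mathrm{ext}}$. We use the notation of \S\ref{ss:mixed} for $\Fl$. The invariant form identifies $H_I^\bullet(\mathrm{pt})$ with $R$.

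Each connected component of $\Fl$ is a translate of a Kac--Moody flag variety which satisfies \eqref{eq:connected} and the assumption of Proposition~\ref{prop:rigid-eq}. So Section~\ref{sec:rigid} applies, one component at a time. We may use the complex or the \'etale version of $\Fl$, since they have equivalent categories of parity complexes. Let $\inv$ be the anti-monoidal autoequivalence of $\sD_I$ given by inversion in the loop group.

\begin{prop}\label{prop:Theta}
There are equivalences $\Theta_\fg:\sD_I\to\cD_\fg$ and $\Theta:\sD\to\cD'$, transforming $\{1\}$ into $\tw{-1}$, with the following properties.
\begin{enumerate}
\item $\Theta_\fg$ sends $\Delta_w$ to $\Delta_w$ and $\nabla_w$ to $\nabla_w$. On $\Par_I$ it respects both actions of $R$, and it commutes with left convolution by parity complexes on the neutral component.
\item $\Theta\circ\For\cong j^*\circ\Theta_\fg\circ\inv$, where $\For:\sD_I\to\sD$ forgets equivariance. In particular $\Theta$ sends $\Delta_w$ to $\Delta_{w^{-1}}$ and $\nabla_w$ to $\nabla_{w^{-1}}$.
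\end{enumerate}
\end{prop}

\begin{proof}
For a word $\underline w$ in the simple reflections of $W_{\mathrm{aff}}$, let $\cT_{\underline w}$ and $\cE_{\underline w}$ be the corresponding convolutions of the $\cT_s$ and of the $\cE_s$. For $ws>w$, \eqref{eq:triangles} gives triangles
\[
\nabla_w\tw1\to\nabla_w*\cT_s\to\nabla_{ws},\qquad\nabla_w\to\nabla_{ws}*\cT_s\to\nabla_{ws}\tw{-1},
\]
and similar triangles for standard objects. So $\cT_{\underline w}$ is an iterated extension of objects $\nabla_v\tw n$, and also of objects $\Delta_v\tw n$. By Proposition~\ref{prop:orth}, $\Hom^\bullet(\cT_{\underline v},\cT_{\underline w})$ lies in cohomological degree $0$ and is free for each action of $R$. The same triangles hold in $\sD_I$, with $\cE_s$ in place of $\cT_s$ and $\{-1\}$ in place of $\tw1$ \cite[\S4]{AR2}. Hence this space has the same graded dimension as $\Hom^\bullet(\cE_{\underline v},\cE_{\underline w})$.

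We now follow \cite[\S2]{BR2}. Abe's category consists of graded $R$-bimodules $M$ with a decomposition of $M\otimes_R\mathrm{Frac}(R)$ indexed by $W_{\mathrm{aff}}$, the two actions on the $w$-component differing by $w$. By \cite{Ab} and \cite[Part III]{RW}, the monoidal category of the $\cE_{\underline w}\{n\}$ is equivalent to the full subcategory of shifts of products of the objects $B_s=R\otimes_{R^s}R\tw{-1}$.

Let $\Sigma\subset\fg$ be a Kostant slice, with its contracting $\Gm$-action. The map $G\times\Sigma\to\fg$ is smooth with image the regular locus, and $\wg\times_\fg\Sigma\cong\ft$ \cite[\S3]{R2}. So base change to $\Sigma$ is a monoidal functor $\mathbb V$ from $\cD_\fg$ to complexes of graded $R$-bimodules.

Over the regular semisimple locus, $\cZ/G$ is a disjoint union of $|W|$ copies of $\ft^{\mathrm{rs}}/T$. An equivariant sheaf there splits according to components and characters of $T$. We label the summands by $W_{\mathrm{ext}}$, so that $\cI(b)$ has as label the image of $b$. Convolution multiplies labels. Thus $\mathbb V$ restricts to a monoidal functor from the objects $\cT_{\underline w}\tw n$ to Abe's category.

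For $s\in W$, the base change of $\cZ_s$ is the reduced union of the graphs of $1$ and $s$, so $\mathbb V(\cT_s)\cong B_s$. Up to a shift, $\mathbb V(\cI(b))$ is the rank one bimodule attached to the image of $b$. Conjugating by it gives $\mathbb V(\cT_{s_0})\cong B_{s_0}$.

The Hom spaces between the $\cT_{\underline w}$ are torsion-free, so they embed in the Hom spaces over the regular semisimple locus. There our objects are sheaves, and restriction to $\Sigma$ is faithful. So $\mathbb V$ is faithful on these objects, and it is full by the dimension count. We obtain a fully faithful monoidal functor $\cE_{\underline w}\{n\}\mapsto\cT_{\underline w}\tw{-n}$.

Extend it to sums and summands, then to the other components of $\Fl$ by right convolution with the $\Delta_\omega$ for $\omega\in\Omega$, and finally to $\sD_I$. The resulting functor $\Theta_\fg$ is fully faithful. It is essentially surjective by Proposition~\ref{prop:orth}, since $\sD_I$ is idempotent complete.

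Let $\underline w$ be a reduced word for $w\in W_{\mathrm{aff}}$, and let $\cC$ be the triangulated subcategory generated by the twists of the objects attached to shorter words. Then $\Delta_w$ is the unique object left orthogonal to $\cC$ which has a morphism to $\cT_{\underline w}$ with cone in $\cC$. The same description holds in $\sD_I$, and there is a dual one for $\nabla_w$. This proves (1).

The scheme $\wg\times_\fg\wN$ is the derived fiber over $0$ of the second map $\cZ\to\ft$. So $\Hom^\bullet(j^*\cT_{\underline v},j^*\cT_{\underline w})=\Hom^\bullet(\cT_{\underline v},\cT_{\underline w})\otimes_Rk$. Hence $j^*\Theta_\fg\inv$ induces a fully faithful functor on $\Par$, with no nonzero Exts in its image. Its extension $\Theta$ is an equivalence by Proposition~\ref{prop:orth}.
\end{proof}

\section{Linear Koszul Duality and Bezrukavnikov's Conjecture}\label{sec:main}

\subsection{Statement}

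By a \emph{Koszul duality} we mean an autoequivalence $\kappa$ of $\sD$ with
\[
\kappa\circ\{1\}\cong\tw{-1}\circ\kappa,\qquad\kappa(\Delta_w)\cong\Delta_{w^{-1}},\qquad\kappa(\nabla_w)\cong\nabla_{w^{-1}}.
\]
For $k=\Ql$, $\sD$ is the derived category of the mixed perverse sheaves of \cite[\S4.4]{BGS}; see \cite{AR1}. The functor of \cite[\S5.3]{BY}, composed with inversion, sends $\mathrm{IC}_w[n](n/2)$ to the mixed tilting sheaf attached to $w^{-1}$, twisted by $(-n/2)$. It induces a Koszul duality on $\sD$. For general $k$, \cite[Theorem 1.2]{AMRW} gives one, once the realization is identified with its dual by an invariant form. In both cases the functor is extended from the neutral component by translation by $\Omega$.

\begin{thm}\label{thm:main}
Let $G$ be simply connected and almost simple, and let $\operatorname{char}k$ be $0$ or an odd very good prime. Up to isomorphism there is exactly one normalized equivalence $\Phi:\sD\to\cD'$, and exactly one Koszul duality $\kappa$. They satisfy
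\[
\bK'\circ\Phi\ \cong\ \Phi\circ\kappa\circ\bD.
\]
\end{thm}

\begin{remark}\label{rk:main}
\begin{enumerate}
\item The functor $\kappa^2$ is normalized, so $\kappa^2\cong\Id$. Thus $\kappa$ exchanges $\Par$ with the category $\Tilt=\kappa(\Par)$ of mixed tilting sheaves, and $\bK'$ exchanges their images in $\cD'$.
\item If $G$ has several simple factors, Sections~\ref{sec:braid} and~\ref{sec:tilting} are unchanged. In Proposition~\ref{prop:rigid} one finds one scalar $\gamma$ for each factor. So the theorem holds, on each component of $\Fl$, up to rescaling morphisms by a character of the K\"unneth multigrading. This ambiguity is already present in $\kappa$, through the choice of the invariant form.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Two normalized equivalences, or two Koszul dualities, differ by a normalized autoequivalence of $\sD$. So both uniqueness statements follow from Corollary~\ref{cor:rigid}.

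Put $\Phi=(\bK')^{-1}\circ\Theta\circ\bD$. By Propositions~\ref{prop:Theta} and~\ref{prop:braid}, the three functors send
\[
\Delta_w\mapsto\nabla_w\mapsto\nabla_{w^{-1}}\mapsto\Delta_w,
\]
and similarly for $\nabla_w$. They transform $\{1\}$ successively into $\{-1\}$, $\tw1$ and $\tw1[1]$. So $\Phi$ is normalized.

By Proposition~\ref{prop:Theta}, $\Phi^{-1}\circ\Theta$ is then a Koszul duality. By uniqueness it is isomorphic to any other Koszul duality $\kappa$, in particular to that of \cite{BY} or \cite{AMRW}. Therefore $\bK'\circ\Phi\cong\Theta\circ\bD\cong\Phi\circ\kappa\circ\bD$.\qed

\subsection{Comparison with Bezrukavnikov's equivalence}

To complete the proof of the conjecture we must relate $\Phi$ to \cite{Be}. Take $k=\Ql$, with $\Fl$ defined over $\mathbb F_q$, and let $D$ be the Iwahori-constructible derived category over $\overline{\mathbb F}_q$. Equivalence (3) of \cite[Theorem 1]{Be} is a triangulated equivalence
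\[
\Phi_0:D\to\cD^b\Coh^G(\wg\times_\fg\wN).
\]
We use two of its properties.
\begin{itemize}
\item[(B1)] It sends $\Delta_w$ to $\Delta_w$ and $\nabla_w$ to $\nabla_w$. This expresses its compatibility with convolution, together with the fact that Wakimoto sheaves go to line bundles on the diagonal and $\nabla_s$ goes to $\cO_{Z_s}$; see \cite[Theorem 1 and Example 57]{Be}.
\item[(B2)] It intertwines pullback by Frobenius with pullback by the dilation by $q$ \cite[Proposition 53]{Be}.
\end{itemize}

Let $\For$ now forget the $\Gm$-action. A \emph{mixed version} of $\Phi_0$ is an equivalence $\Phi_1:\sD\to\cD'$ which commutes with $\tw1$, sends $\Delta_\omega$ to $\Delta_\omega$ for $\omega\in\Omega$, and satisfies $\For\circ\Phi_1\cong\Phi_0$ on $\Par$. The second condition fixes the origin of the grading on each component. Let $\upsilon:\sD\to D$ be the functor forgetting the mixed structure.

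\begin{prop}\label{prop:mixed}
\begin{enumerate}
\item The functor $\Phi$ is the unique mixed version of $\Phi_0$.
\item We have $\For\circ\Phi\cong\Phi_0\circ\upsilon$ on $\Tilt$. Hence this holds on all of $\sD$, for any dg lift of $\Phi_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\upsilon'=\Phi_0^{-1}\circ\For\circ\Phi$. Like $\upsilon$, this functor preserves standard and costandard objects, and it identifies $\bigoplus_n\Hom(M,M'\tw n)$ with the Hom space between the images.

(1) If $M\in\Par$, and $M'$ is in $\Par$ or is some $\nabla_v\{i\}$, then only $n=0$ contributes to this sum. The dual statement holds for $\Delta_v\{i\}$. So $\upsilon'$ is fully faithful on $\Par$, and $\upsilon'(\cE_w)$ is indecomposable with the same stalks and costalks as $\cE_w$. It is therefore the parity sheaf $\cE_w$. By Proposition~\ref{prop:rigid}, $\upsilon'$ restricts to the inclusion $\Par\subset D$. Thus $\Phi$ is a mixed version.

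Let $\Phi_1$ be another one, and put $F=\Phi^{-1}\Phi_1$. A graded lift of an object with finite-dimensional local endomorphism ring is unique up to twist. So $F(\cE_w)\cong\cE_w\tw{n_w}$ for some $n_w$. If $ws<w$, then $\Hom(\cE_{ws},\cE_w\{i\})\neq0$ for some $i$, and this forces $n_{ws}=n_w$. Since $n_\omega=0$ for $\omega\in\Omega$, all $n_w$ vanish. Hence $F\cong\Id$ by Proposition~\ref{prop:rigid}.

(2) Put $\cT_w=\kappa(\cE_{w^{-1}})$ and $C=\bigoplus_{v,w,n}\Hom(\cT_v,\cT_w\tw{-n})$, graded by $n$. Through $\kappa$ this is the Ext-algebra of the simple perverse sheaves. So $C$ is nonnegatively graded, with $C^0=\bigoplus ke_w$.

Both $\upsilon$ and $\upsilon'$ send $\cT_w$ to the indecomposable tilting sheaf attached to $w$. On $\Tilt$ they therefore differ by an algebra automorphism $\psi$ of $C$ which fixes the $e_w$, but is not known to be graded. Let $\chi$ be the automorphism of $C$ given by Frobenius; it is $q^{\pm n/2}$ on $C^n$, for a fixed sign. By (B2),
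\[
\psi\chi\psi^{-1}=\mathrm{Ad}(u)\circ\chi^{\pm1}
\]
for some family $u$ of units $u_w\in e_wCe_w$. Restricting to $e_sCe_s\cong H^\bullet(\mathbb P^1)$ shows that the exponent is $+1$.

Since $\chi-1$ is invertible in positive degrees, we can find, degree by degree, units $g_w\in e_wCe_w$ such that $g_wu_w\chi(g_w)^{-1}$ is a scalar $c_w$. Replacing $\psi$ by $\mathrm{Ad}(g)\psi$, we get $\psi\chi\psi^{-1}=(c_w/c_v)\chi$ on $e_wCe_v$. If this space is nonzero, the trace of $\chi$ on it is nonzero, so $c_w=c_v$. Thus $\psi$ commutes with $\chi$, and hence it is graded. It now comes from an autoequivalence of $\Tilt\cong\Par$, which is trivial by Proposition~\ref{prop:rigid}. The last claim follows from the extension principle.
\end{proof}

The proof of (1) uses only (B1). So it applies, over any of our fields $k$, to any triangulated equivalence with that property.

\subsection{The convolution categories}

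Let $\widehat\sD$ be the bounded homotopy category of mixed free-monodromic tilting sheaves. Let $\widehat\kappa:\sD_I\to\widehat\sD$ be the equivariant--monodromic duality of \cite[\S5.2]{BY} and \cite[Theorem 1.1]{AMRW}. It comes from a monoidal equivalence on the neutral component, transforms $\{1\}$ into $\tw{-1}$, and matches the standard and costandard objects.

In each of $\sD_I,\widehat\sD,\cD_\cN,\cD_\fg$, the graded endomorphisms of the unit act on every object, on the left and on the right. Call an equivalence \emph{linear} if it respects both actions, through the isomorphism it induces on endomorphisms of the unit. Every monoidal equivalence is linear.

\begin{thm}\label{thm:equiv}
Under the assumptions of Theorem~\ref{thm:main}, there are unique normalized linear equivalences $\Phi_\cN:\sD_I\to\cD_\cN$ and $\Phi_\fg:\widehat\sD\to\cD_\fg$, up to isomorphism of functors. They satisfy
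\[
\bK\circ\Phi_\cN\ \cong\ \Phi_\fg\circ\widehat\kappa\circ\inv\circ\bD.
\]
\end{thm}

\begin{proof}
Uniqueness follows from the equivariant case of Corollary~\ref{cor:rigid}, transported by $\widehat\kappa$ in the case of $\Phi_\fg$. Put $\Phi_\fg=\Theta_\fg\circ\widehat\kappa^{-1}$ and $\Phi_\cN=\bK^{-1}\circ\Theta_\fg\circ\inv\circ\bD$. These are normalized by Propositions~\ref{prop:braid} and~\ref{prop:Theta}. They are linear because $\Theta_\fg$, $\widehat\kappa$ and $\bD$ preserve the two actions, while $\inv$ and $\bK$ exchange them; for $\bK$ this follows from \eqref{eq:K1}. The formula holds for this pair by construction.
\end{proof}

\section{Linear Koszul Duality and Parabolic--Whittaker Duality}\label{sec:parabolic}

In this section $k=\Ql$, or $k=\overline{\mathbb F}_\ell$ with $\ell$ larger than the Coxeter number. Let $P,Q\supset B$ be parabolic subgroups of $G$. Write $W_P$ for the Weyl group of $P$, and $N_P$ for the length of its longest element $w_P$.

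\subsection{The constructible side}

Let $\pi_P:\Fl\to\Fl_P$ be the projection to the partial affine flag variety attached to $W_P$. Let $\sD_{Q,P}$ be the bounded homotopy category of $Q$-Whittaker parity complexes on $\Fl_P$, so that $\sD_{B,B}=\sD$. There are functors $\pi_{P*}:\sD_{Q,B}\to\sD_{Q,P}$ and $\Av_Q:\sD_{B,P}\to\sD_{Q,P}$. We compose Verdier duality with the action of a torus element, so that it preserves the Whittaker character. We use the following facts.
\begin{itemize}
\item[(W1)] The functors $\Av_Q$, $\pi_{P*}$ and $\pi_P^*$ preserve parity complexes. The first commutes with the adjoint pair $(\pi_P^*,\pi_{P*})$, and the first two commute with $\bD$. The image of $\pi_{P*}$ generates $\sD_{Q,P}$ as a thick subcategory. See \cite[Appendix A]{ACR}.
\item[(W2)] The functor $\Av_Q:\sD\to\sD_{Q,B}$ is full and essentially surjective on parity complexes \cite[\S11]{RW}.
\item[(W3)] Parabolic--Whittaker duality is an equivalence $\kappa_P:\sD_{B,P}\to\sD_{P,B}$ with $\kappa_P\circ\pi_{P*}\cong\Av_P\circ\kappa$; see \cite[\S5]{BY} and \cite[\S6]{AMRW}.
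\end{itemize}

\subsection{The coherent side}

Put $\wg_Q=G\times^Q\mathfrak q$, $\wN_P=T^*(G/P)$ and $\cD_{Q,P}=\cD^b\Coh^{G\times\Gm}(\wg_Q\times_\fg\wN_P)$. Let $2\rho_P$ be the sum of the positive roots of the Levi factor of $P$. Let $\varsigma_P$ be the sum of the fundamental weights attached to its simple roots, and put $\mathcal L_P=\cO(\varsigma_P-2\rho_P)$.

Let $a_Q:\cD_{B,P}\to\cD_{Q,P}$ be the direct image along $\wg\to\wg_Q$. Let $b_P:\cD_{Q,B}\to\cD_{Q,P}$ be the functor which restricts to $\wN_P\times_{G/P}\cB\subset\wN$, tensors with $\mathcal L_P$, and pushes forward to $\wN_P$. Both have left adjoints, denoted $a_Q^L$ and $b_P^L$. The two adjoint pairs commute, because they act on different factors.

Exchanging the factors and applying linear Koszul duality, with the dualizing complex $\cO(\varsigma_P-\rho,\varsigma_Q-\rho)[N-N_P-N_Q]$, gives an equivalence
\[
\bK_{Q,P}:\cD_{Q,P}\to\cD_{P,Q}^{\mathrm{op}},\qquad\bK_{B,B}=\bK'.
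\]
The $!$-pullback of $\cO(\varsigma_P-\rho)[-N_P]$ from $G/P$ to $\cB$ is $\cO(-\rho)\otimes\mathcal L_P$. So \cite[Propositions 3.5 and 3.7]{MR} give
\begin{equation}\label{eq:ab}
\bK_{Q,P}\circ a_Q\cong b_Q\circ\bK_{B,P},\qquad\bK_{Q,P}\circ b_P\cong a_P\circ\bK_{Q,B}.
\end{equation}
The map $\wg\to\wg_Q$ is generically finite of degree $|W_Q|$, which is invertible in $k$. So the identity is a summand of $a_Qa_Q^L$, and the image of $a_Q$ generates $\cD_{Q,P}$ as a thick subcategory. By \eqref{eq:ab}, so does the image of $b_P$.

\begin{lem}\label{lem:comonad}
There is an isomorphism $\Theta\circ\pi_P^*\pi_{P*}\cong a_P^La_P\circ\Theta$, compatible with the counits.
\end{lem}

\begin{proof}
Put $\cZ_P=\wg\times_{\wg_P}\wg$; this is a classical scheme, by a dimension count. The functor $a_P^La_P$ is left convolution with $\cO_{\cZ_P}$, and $\pi_P^*\pi_{P*}$ is right convolution with $\cE_{w_P}\{-N_P\}$. In both cases the counit comes from a nonzero morphism to the unit, which is unique up to a scalar. By Proposition~\ref{prop:Theta} and the extension principle, it suffices to show that $\Theta_\fg(\cE_{w_P})\cong\cO_{\cZ_P}\tw{-N_P}$.

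Let $\underline w=(s_1,\dots,s_n)$ be a reduced word for $w_P$. Then $\cT_{\underline w}\tw{N_P}=m_*\cO$ for the proper map
\[
m:\cZ_{s_1}\times_{\wg}\dots\times_{\wg}\cZ_{s_n}\to\cZ_P.
\]
For any parabolic $P'$, the relative dualizing complex of $\wg\to\wg_{P'}$ is $\cO\tw{-2N_{P'}}$. Since $n=N_P$, it follows that $m^!\cO\cong\cO$. The unit and the trace give a composition $\cO\to m_*\cO\to\cO$. It lies in $\End(\cO_{\cZ_P})=k$, and it is nonzero because $m$ is an isomorphism over $O_{w_P}$. So $\cO_{\cZ_P}\tw{-N_P}$ is an indecomposable summand of $\cT_{\underline w}$ which does not vanish over $O_{w_P}$. The only such summand is $\Theta_\fg(\cE_{w_P})$.
\end{proof}

\subsection{Statement and proof}

\begin{thm}\label{thm:parabolic}
Up to isomorphism there are unique equivalences $\Phi_{Q,P}:\sD_{Q,P}\to\cD_{Q,P}$ and $\kappa_{Q,P}:\sD_{Q,P}\to\sD_{P,Q}$ such that
\[
\Phi_{Q,P}\circ\pi_{P*}\Av_Q\cong b_Pa_Q\circ\Phi,\qquad\kappa_{Q,P}\circ\pi_{P*}\Av_Q\cong\pi_{Q*}\Av_P\circ\kappa.
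\]
In particular $\kappa_{B,P}\cong\kappa_P$. They satisfy
\[
\bK_{Q,P}\circ\Phi_{Q,P}\ \cong\ \Phi_{P,Q}\circ\kappa_{Q,P}\circ\bD.
\]
\end{thm}

We need one formal lemma. Let $\cA$ be a Hom-finite Krull--Schmidt category. Call a functor $\Pi:K^b(\cA)\to\cC$ an \emph{$\cA$-quotient} if its image generates $\cC$ as a thick subcategory and the maps
\begin{equation}\label{eq:surj}
\Hom(M,M'[n])\to\Hom(\Pi M,\Pi M'[n])\qquad(M,M'\in\cA,\ n\in\mathbb Z)
\end{equation}
are surjective.

\begin{lem}\label{lem:quotient}
Let $\Pi$ be an $\cA$-quotient.
\begin{enumerate}
\item Two equivalences with source $\cC$ are isomorphic if their compositions with $\Pi$ are.
\item Let $\Pi':K^b(\cA)\to\cC'$ be another functor whose image generates its target. Suppose that $\Pi$ and $\Pi'$ have left adjoints, and that $\Pi^L\Pi\cong(\Pi')^L\Pi'$ compatibly with the counits. Then $\Pi'\cong F\circ\Pi$ for an equivalence $F$.
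\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the ideal of morphisms in $\cA$ killed by $\Pi$. The extension principle identifies $\Pi$ with $K^b(\cA)\to K^b(\cA/J)$, and this gives (1). By adjunction, \eqref{eq:surj} is composition with the counit $\Pi^L\Pi M\to M$. So in (2), $\Pi'$ is an $\cA$-quotient with the same ideal $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Recall that $\Theta\cong\Phi\kappa\cong\bK'\Phi\bD$. We first treat the pairs in which one subgroup is $B$.

By (W2), $\Av_P$ is a $\Par$-quotient. By (W3) and Remark~\ref{rk:main}, $\pi_{P*}:\sD\to\sD_{B,P}$ is then a $\Tilt$-quotient. Lemmas~\ref{lem:comonad} and~\ref{lem:quotient} give an equivalence $\Theta_P:\sD_{B,P}\to\cD_{P,B}$ with $\Theta_P\pi_{P*}\cong a_P\Theta$. Put $\Phi_{P,B}=\Theta_P\kappa_P^{-1}$ and $\Phi_{B,P}=\bK_{B,P}^{-1}\Theta_P\bD$. By (W3) and \eqref{eq:ab},
\begin{equation}\label{eq:onesided}
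\Phi_{P,B}\Av_P\cong a_P\Phi,\qquad\Phi_{B,P}\pi_{P*}\cong b_P\Phi.
\end{equation}

Next put $\cT=\Phi(\Tilt)=\Theta(\Par)$, and let $\cA\subset\cD_{Q,B}$ consist of the summands of objects of $a_Q(\cT)$. By Lemma~\ref{lem:comonad}, $a_Q^La_Q$ preserves $\cT$. So there are no nonzero Exts in $\cA$, and $\cD_{Q,B}\cong K^b(\cA)$.

We claim that $b_P:\cD_{Q,B}\to\cD_{Q,P}$ is an $\cA$-quotient. For $M,M'\in\cT$, adjunction identifies the map \eqref{eq:surj} for the pair $(a_QM,a_QM')$ with the same map for the pair $(a_Q^La_QM,M')$ in $\cT$. The latter is surjective by the second isomorphism in \eqref{eq:onesided}.

By \eqref{eq:onesided} and (W1), we have isomorphisms compatible with the counits
\[
\Phi_{Q,B}\,\pi_P^*\pi_{P*}\Av_Q\cong a_Q\Phi\,\pi_P^*\pi_{P*}\cong a_Qb_P^Lb_P\Phi\cong b_P^Lb_P\,\Phi_{Q,B}\Av_Q.
\]
By (W2) and the extension principle, they descend to $\Phi_{Q,B}\pi_P^*\pi_{P*}\cong b_P^Lb_P\Phi_{Q,B}$. Lemma~\ref{lem:quotient} now gives an equivalence $\Phi_{Q,P}$ with $\Phi_{Q,P}\pi_{P*}\cong b_P\Phi_{Q,B}$, which has the required property.

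We have also shown that $\pi_{P*}\Av_Q$ is a composition of two quotients. So both uniqueness statements follow from Lemma~\ref{lem:quotient}(1). Finally, \eqref{eq:ab} and Theorem~\ref{thm:main} give
\[
\bK_{Q,P}\Phi_{Q,P}\bD\,\pi_{P*}\Av_Q\cong a_Pb_Q\bK'\Phi\bD\cong b_Qa_P\Phi\kappa\cong\Phi_{P,Q}\,\pi_{Q*}\Av_P\,\kappa.
\]
Hence $\Phi_{P,Q}^{-1}\bK_{Q,P}\Phi_{Q,P}\bD$ has the property which characterizes $\kappa_{Q,P}$. This proves the existence of $\kappa_{Q,P}$ and the last formula of the theorem.
\end{proof}

\end{document}
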